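\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\p}{\partial}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Res}{Res}

\title[The matrix-resolvent formula via the residue theorem]
{Tau-Functions for the Drinfeld--Sokolov Hierarchies: the Matrix-Resolvent Formula via the Residue Theorem}
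\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37K10; 17B80; 17B67; 37K30}

\begin{document}

\begin{abstract}
For any affine Kac--Moody algebra and any vertex of its Dynkin diagram, Dubrovin, Valeri and Yang [\textit{SIGMA} \textbf{18} (2022), 077, arXiv:2110.06655] expressed the logarithmic derivatives of the Drinfeld--Sokolov tau-function as cyclic sums of traces of matrix resolvents. We deduce their formula from the residue theorem: the finite residues of a cyclic sum are commutators, and by the Lax equations they add up to a time derivative. The proof uses no loop operators, wave functions or averages over roots of unity, and it is the same in the twisted and untwisted cases. The same residues show that the generating series have no poles on the diagonals.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

We fix an affine Kac--Moody algebra $X_n^{(r)}$, with Chevalley generators $e_i,h_i,f_i$, Kac labels $a_i$ ($0\le i\le\ell$) and Coxeter number $h=\sum_i a_i$, and we mark the $m$th vertex of its Dynkin diagram. Put $N_m=ra_m$. Write $\tg$ for the algebra spanned by the generators and their brackets, taken modulo its centre and completed in negative degrees. By~\cite{Kac} there is a simple Lie algebra $\g$, graded by $\mathbb Z/N_m\mathbb Z$, such that
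\[
\tg=\widehat{\bigoplus_{k\in\mathbb Z}}\ \g_{\bar k}\,\lambda^k\subset\g((\lambda^{-1})).
\]
Here $e_m\in\g\lambda$, $f_m\in\g\lambda^{-1}$, and the other generators do not depend on $\lambda$. The polynomial part in $\lambda$ of a series $X$ is written $X_+$. The word \emph{degree} refers to the principal gradation $\deg e_i=-\deg f_i=1$. Its grading operator is $\ad\rho^\vee+\frac{rh}{N_m}\lambda\p_\lambda$ for a suitable $\rho^\vee\in\g_{\bar0}$. With $h_\g^\vee$ the dual Coxeter number of $\g$, we set
\[
B(x_1,\dots,x_N)=\tr(\ad x_1\cdots\ad x_N),\qquad (x|y)=\frac{B(x,y)}{2h_\g^\vee},
\]
and extend these forms on $\g$ to Laurent series by linearity.

Let $\Lambda=e_0+\dots+e_\ell$ and $\cH=\Ker\ad\Lambda\subset\tg$. It is known \cite{Kac78,Kac} that $\cH$ is abelian and that there is a graded decomposition
\begin{equation}\label{dec}
\tg=\cH\oplus\im\ad\Lambda .
\end{equation}
Let $m_1,\dots,m_n$ be the exponents lying between $1$ and $rh-1$, ordered so that $m_1=1$ and $m_a+m_{n+1-a}=rh$. As in~\cite{DVY}, choose $\Lambda_{m_a}\in\cH$ of degree $m_a$ with $\Lambda_1=\Lambda$ and
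\begin{equation}\label{norm}
(\Lambda_{m_a}|\Lambda_{m_b})=\delta_{a+b,n+1}\,h\lambda^{N_m}.
\end{equation}
We write $E_+$ for the set of positive exponents $i=m_a+rhk$, $k\ge0$, and put $\Lambda_i=\lambda^{N_mk}\Lambda_{m_a}$. Exponents are counted with multiplicity, so that $i$ stands for the pair $(a,k)$.

We next recall the construction of Drinfeld and Sokolov~\cite{DS}. Let $\mathfrak b$ and $\mathfrak n$ be the parts of $\g_{\bar0}$ of degree $\le0$ and $<0$. Let $(\A,\p)$ be the algebra of differential polynomials in the coordinates of a $\mathfrak b$-valued function $q(x)$, and let $\cL=\p+\Lambda+q$. Tensor products with $\A$ are completed in negative degrees. There are unique $U\in\A\otimes(\im\ad\Lambda)^{<0}$ and $H\in\A\otimes\cH^{<0}$ with
\begin{equation}\label{dress}
{\rm e}^{\ad U}\cL=\p+\Lambda+H .
\end{equation}
The \emph{resolvents} are the series
\begin{equation}\label{res}
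R_i={\rm e}^{-\ad U}\Lambda_i=\lambda^{N_mk}R_{m_a},\qquad i=m_a+rhk\in E_+ .
\end{equation}
The bracket $[(R_i)_+,\cL]$ lies in $\A\otimes\mathfrak b$, so the equations
\begin{equation}\label{flow}
\p_{t_i}\cL=[(R_i)_+,\cL],\qquad i\in E_+,
\end{equation}
define derivations $\p_{t_i}$ of $\A$ commuting with $\p$.

A \emph{gauge transformation} $\cL\mapsto{\rm e}^{\ad\xi}\cL$, with $\xi\in\A\otimes\mathfrak n$, replaces $R_i$ by ${\rm e}^{\ad\xi}R_i$. The derivations $\p_{t_i}$ preserve the subalgebra of gauge invariants, and their restrictions to it form the \emph{Drinfeld--Sokolov \textup(DS\textup) hierarchy}. We let $\xi^{\rm can}\in\A\otimes\mathfrak n$ be the element that brings $\cL$ to a chosen DS gauge, and put $R_i^{\rm can}={\rm e}^{\ad\xi^{\rm can}}R_i$.

Let $\pi_{\lambda_1,\dots,\lambda_N}$ be the projection that retains the monomials $\prod_j\lambda_j^{-N_mk_j-1}$ with all $k_j\ge0$ and deletes the others. Fractions are expanded in the region $|\lambda_1|<\dots<|\lambda_N|$, that is, in $\A((\lambda_1^{-1}))\cdots((\lambda_N^{-1}))$. We will see that the choice of region is immaterial. Put
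\[
P_{a,b}(\lambda_1,\lambda_2)=\frac{\delta_{a+b,n+1}}{r}\big(m_a\lambda_1^{N_m}+m_b\lambda_2^{N_m}\big).
\]

\begin{Definition}[\cite{DVY}]
The \emph{tau-structure} of the DS hierarchy is given by
\begin{equation}\label{two}
\sum_{k,l\ge0}\frac{\Omega_{a,k;b,l}}{\lambda_1^{N_mk+1}\lambda_2^{N_ml+1}}
=\pi_{\lambda_1,\lambda_2}\,
\frac{\big(R_{m_a}(\lambda_1)\big|R_{m_b}(\lambda_2)\big)-P_{a,b}(\lambda_1,\lambda_2)}{(\lambda_1-\lambda_2)^2}.
\end{equation}
We abbreviate $\Omega_{c_1,k_1;\dots;c_N,k_N}$ to $\Omega_{i_1;\dots;i_N}$, where $i_j=m_{c_j}+rhk_j$. For $N\ge3$ these elements are defined by
\begin{equation}\label{higher}
\Omega_{i_1;\dots;i_N}=\p_{t_{i_N}}\cdots\p_{t_{i_3}}\Omega_{i_1;i_2}.
\end{equation}
\end{Definition}

Since $(\cdot|\cdot)$ is invariant, all of these elements are gauge invariants. Our purpose is to give a short proof of the main result of Dubrovin, Valeri and Yang.

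\begin{Theorem}[{\cite[Theorem~1.4]{DVY}}]\label{main}
For all $N\ge2$ and $c_1,\dots,c_N\in\{1,\dots,n\}$,
\begin{multline}\label{formula}
\sum_{k_1,\dots,k_N\ge0}\Omega_{c_1,k_1;\dots;c_N,k_N}\prod_{j=1}^N\lambda_j^{-N_mk_j-1}\\
=\pi_{\lambda_1,\dots,\lambda_N}\Bigg(-\frac1{2h_\g^\vee}\sum_{s\in S_N/C_N}
\frac{B\big(R^{\rm can}_{m_{c_{s_1}}}(\lambda_{s_1}),\dots,R^{\rm can}_{m_{c_{s_N}}}(\lambda_{s_N})\big)}{\prod_{j=1}^N(\lambda_{s_j}-\lambda_{s_{j+1}})}
-\delta_{N,2}\frac{P_{c_1,c_2}(\lambda_1,\lambda_2)}{(\lambda_1-\lambda_2)^2}\Bigg).
\end{multline}
The sum over $s$ runs through the cyclic orders of $\{1,\dots,N\}$, and $s_{N+1}=s_1$.
\end{Theorem}

In~\cite{DVY} the last term is printed with a different constant factor. The projection annihilates this term in either expansion, so the two statements are equivalent. Our constant is the one that cancels the pole at $\lambda_1=\lambda_2$.

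\begin{Corollary}[\cite{DVY}]\label{cor}
The elements $\Omega_{i_1;\dots;i_N}$ are symmetric in their indices. Every formal power series solution of the DS hierarchy has a tau-function $\tau$, satisfying $\p_{t_{i_1}}\cdots\p_{t_{i_N}}\log\tau=\Omega_{i_1;\dots;i_N}$ for all $N\ge2$. These derivatives are therefore generated by~\eqref{formula}.
\end{Corollary}

The proof regards the cyclic sum as a function of its last variable. The residue at infinity extracts a coefficient, while the finite residues are the terms of the Leibniz rule for a time derivative. Theorem~\ref{main} expresses the equality of the two. The pole structure of cyclic sums is known from current algebra \cite{FZ,DG}; Remark~\ref{history} discusses this and the earlier proofs.

Section~\ref{sec:proof} proves Theorem~\ref{main}, using only the definitions and structural facts recalled above, and then treats regularity on the diagonals and Corollary~\ref{cor}. Section~\ref{sec:ex} contains an example of type $A_2^{(2)}$.

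\section{The residue method for tau-functions of the DS hierarchy}\label{sec:proof}

\subsection{Lax equations for the resolvents}

We need one fact about the flows. It is standard \cite{DS} and is quoted without proof in~\cite{DVY}; we include the usual argument. For $D=\p_{t_i}$ or $D=\lambda\p_\lambda$ we have $[U,D]=-D(U)$, and hence
\begin{equation}\label{conj}
{\rm e}^{\ad U}D=D-\sum_{k\ge0}\frac{(\ad U)^k}{(k+1)!}D(U)\ \in\ D+\A\otimes\tg .
\end{equation}
The series converges because $U$ has negative degree.

\begin{Lemma}\label{lax}
For $i,j\in E_+$ we have $\p_{t_i}R_j=[(R_i)_+,R_j]$.
\end{Lemma}

\begin{proof}
By~\eqref{flow}, the operator $\p_{t_i}-(R_i)_+$ commutes with $\cL$. By~\eqref{conj}, its image under ${\rm e}^{\ad U}$ is $\p_{t_i}+Z$ with $Z\in\A\otimes\tg$. Thus~\eqref{dress} gives $\p_{t_i}H=\p Z+[\Lambda+H,Z]$. The operator $\ad H$ kills $\cH$ and preserves $\im\ad\Lambda$. So the component $Z'$ of $Z$ in $\im\ad\Lambda$ satisfies
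\[
\p Z'+[\Lambda+H,Z']=0 .
\]
If $Z'\ne0$, its term of highest degree commutes with $\Lambda$, contradicting~\eqref{dec}. Hence $Z\in\A\otimes\cH$, and $[\p_{t_i}+Z,\Lambda_j]=0$. Applying ${\rm e}^{-\ad U}$ gives the claim.
\end{proof}

\subsection{From cyclic sums to the tau-structure}

For $N\ge2$ and $X_1,\dots,X_N\in\A\otimes\g((\lambda^{-1}))$, put
\[
W_N(X_1,\dots,X_N)=-\frac1{2h_\g^\vee}\sum_{s\in S_N/C_N}
\frac{B\big(X_{s_1}(\lambda_{s_1}),\dots,X_{s_N}(\lambda_{s_N})\big)}{\prod_{j=1}^N(\lambda_{s_j}-\lambda_{s_{j+1}})}.
\]
In particular $W_2(X_1,X_2)=(X_1(\lambda_1)|X_2(\lambda_2))/(\lambda_1-\lambda_2)^2$. We write $\nu$ for $\lambda_{N+1}$, and $\Res_\nu$ for the coefficient of $\nu^{-1}$ in the expansion at $\nu=\infty$.

\begin{Lemma}[cf.~\cite{FZ,DG}]\label{poles}
For $N\ge2$ and $1\le j\le N$, the sum $W_{N+1}(X_1,\dots,X_N,X)$ has at most a simple pole at $\nu=\lambda_j$, with residue $W_N(X_1,\dots,[X,X_j],\dots,X_N)$.
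\end{Lemma}

\begin{proof}
A pole arises only when $N+1$ stands immediately before or immediately after $j$. So each cyclic order $(\dots,a,j,b,\dots)$ of $\{1,\dots,N\}$, with $a=b$ if $N=2$, accounts for two singular terms. They contain the factors
\[
\frac{\ad X(\nu)\,\ad X_j(\lambda_j)}{(\lambda_a-\nu)(\nu-\lambda_j)(\lambda_j-\lambda_b)}
\qquad\text{and}\qquad
\frac{\ad X_j(\lambda_j)\,\ad X(\nu)}{(\lambda_a-\lambda_j)(\lambda_j-\nu)(\nu-\lambda_b)},
\]
and agree otherwise. The residues of these factors add up to
$\ad[X,X_j](\lambda_j)\big/\big((\lambda_a-\lambda_j)(\lambda_j-\lambda_b)\big)$.
\end{proof}

\begin{Proposition}\label{key}
For $N\ge2$ and $i_1,\dots,i_N,i\in E_+$,
\[
\Res_\nu W_{N+1}(R_{i_1},\dots,R_{i_N},R_i)=\p_{t_i}W_N(R_{i_1},\dots,R_{i_N}).
\]
\end{Proposition}

\begin{proof}
Every denominator is quadratic in $\nu$, so $R_i-(R_i)_+$ contributes $O(\nu^{-3})$ and we may replace $R_i$ by $(R_i)_+$. The sum is then a rational function of $\nu$, over the fraction field of $\A((\lambda_1^{-1}))\cdots((\lambda_N^{-1}))$, whose finite poles are among $\lambda_1,\dots,\lambda_N$. By the residue theorem and Lemma~\ref{poles}, the left-hand side equals
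\[
\sum_{j=1}^NW_N\big(R_{i_1},\dots,[(R_i)_+,R_{i_j}],\dots,R_{i_N}\big).
\]
By Lemma~\ref{lax} and the Leibniz rule, this is the right-hand side.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The automorphism ${\rm e}^{\ad\xi^{\rm can}}$ of $\A\otimes\g$ does not depend on $\lambda$. It conjugates all the factors under a trace by the same matrix, so we may drop the superscript ``can''. We may also drop the terms with $P$ from~\eqref{two} and~\eqref{formula}, since their expansions contain no negative power of $\lambda_1$.

By~\eqref{res}, the coefficient of $\prod_j\lambda_j^{-N_mk_j-1}$ on the right of~\eqref{formula} is now
\[
\Res_{\lambda_1}\cdots\Res_{\lambda_N}W_N(R_{i_1},\dots,R_{i_N}),\qquad i_j=m_{c_j}+rhk_j .
\]
The derivations act on coefficients, so they commute with residues. Applying Proposition~\ref{key} to the variables $\lambda_N,\dots,\lambda_3$ in turn, we obtain
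\[
\p_{t_{i_N}}\cdots\p_{t_{i_3}}\Res_{\lambda_1}\Res_{\lambda_2}W_2(R_{i_1},R_{i_2}).
\]
This is $\Omega_{i_1;\dots;i_N}$ by~\eqref{two} and~\eqref{higher}.
\end{proof}

\begin{Remark}\label{history}
Formula~\eqref{formula} was obtained for KdV in \cite{BDY16,Zhou} (see also~\cite{DYZ}), for $r=1$ and $m=0$ in~\cite{BDY21}, and in general in~\cite{DVY}. The proofs in \cite{BDY16,BDY21} first assemble the flows into a loop operator and compute its action on the resolvents. They then apply it to the cyclic sum, and reindex and combine the resulting fractions into the next cyclic sum. The insertion operator of Berg\`ere, Borot and Eynard \cite[Section~2.5]{BBE}, which acts on solutions of a linear system, plays a similar role for the determinantal formulas of~\cite{BE}. In~\cite{DVY} the action of the loop operator is found by a contour integration and an average over the $N_m$th roots of unity (Lemma~2.6 there), and the remaining induction is referred to~\cite{BDY16}.

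Proposition~\ref{key} is a coefficientwise form of the recursion behind those proofs. The simplification lies in its proof, where the residue theorem replaces both the loop-operator lemma and the rearrangement of the sum. The twist enters only through the factor $\lambda^{N_mk}$ in~\eqref{res}.

Lemma~\ref{poles} is not new. It underlies the formula of Frenkel and Zhu~\cite{FZ} for correlation functions of currents. Dolan and Goddard \cite[Section~2.2]{DG} state it and combine it with Cauchy's theorem to determine those functions. Vertex algebra methods were also suggested in~\cite{DYZ} as a possible approach to a related KdV identity. The step taken here, which we have not seen elsewhere, is to put the polynomial $(R_i)_+$ in the last argument, so that the finite residues become the Lax equations.
\end{Remark}

\begin{Remark}
Proposition~\ref{key} uses neither the normalization~\eqref{norm} nor the commutativity of the flows. It holds, with ordinary traces, for any family of matrix Laurent series satisfying the equations of Lemma~\ref{lax}. In particular, $\ad$ may be replaced in~\eqref{formula} by any nontrivial finite-dimensional representation of $\g$, provided $2h_\g^\vee$ is replaced by the ratio of its trace form to $(\cdot|\cdot)$.
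\end{Remark}

\subsection{Regularity on the diagonals and the tau-function}

We now show that the region of expansion plays no role. For $N=2$ this is proved in~\cite{DVY}. For $N\ge3$ it follows from Lemma~\ref{poles}; see \cite[Section~2]{YZZ} for a similar cancellation with a scalar kernel. Put
\[
\cS_N=\A[[\lambda_1^{-1},\dots,\lambda_N^{-1}]][\lambda_1,\dots,\lambda_N].
\]
This ring is an integral domain. An element of it that vanishes at $\lambda_i=\lambda_j$ is divisible by $\lambda_i^{-1}-\lambda_j^{-1}$, and hence by $\lambda_i-\lambda_j$.

\begin{Proposition}\label{regular}
The expression to which the projection is applied in~\eqref{formula} belongs to $\cS_N$.
\end{Proposition}

\begin{proof}
As before, we drop ``can''. Let $N\ge3$, and multiply the expression by $\Delta=\prod_{i<j}(\lambda_i-\lambda_j)$. The product lies in $\cS_N$. The resolvents commute, because $\cH$ is abelian. So Lemma~\ref{poles}, applied after relabelling the variables, shows that the product vanishes on every diagonal. We can therefore divide by the factors of $\Delta$ one at a time, each quotient still vanishing on the remaining diagonals.

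For $N=2$ we must show that the numerator in~\eqref{two} and its $\lambda_1$-derivative vanish on the diagonal. Since ${\rm e}^{\ad U}$ preserves $(\cdot|\cdot)$, equation~\eqref{norm} gives $(R_{m_a}|R_{m_b})=P_{a,b}(\lambda,\lambda)$. By~\eqref{conj}, ${\rm e}^{\ad U}$ takes $\frac{rh}{N_m}\lambda\p_\lambda$ to the principal grading operator plus $\ad Y$, for some $Y\in\A\otimes\tg$. As $\cH$ is abelian,
\[
\frac{rh}{N_m}\,(\lambda\p_\lambda R_{m_a}|R_{m_b})
=\big(m_a\Lambda_{m_a}+[Y,\Lambda_{m_a}]\,\big|\,\Lambda_{m_b}\big)
=\delta_{a+b,n+1}\,m_ah\lambda^{N_m}.
\]
This says that $(\p_\lambda R_{m_a}|R_{m_b})=(\p_{\lambda_1}P_{a,b})(\lambda,\lambda)$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The element of $\cS_N$ in Proposition~\ref{regular} is unchanged when the pairs $(c_j,\lambda_j)$ are permuted. So $\Omega_{i_1;\dots;i_N}$ is symmetric by~\eqref{formula}. On a solution, the cases $N=2$ and $N=3$ are the compatibility conditions for the equations $\p_{t_i}\p_{t_j}\log\tau=\Omega_{i;j}$, which are solved by applying the formal Poincar\'e lemma twice. The higher derivatives are then given by~\eqref{higher}.
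\end{proof}

\section{Example}\label{sec:ex}

We check the signs on the Kaup--Kupershmidt hierarchy, which corresponds to $A_2^{(2)}$ and $m=1$. Here $\g=\mathfrak{sl}_3$, the form is $(x|y)=\tr xy$, and $N_1=2$. In the notation of \cite[Section~3.2]{DVY}, the Lax operator in DS gauge is
\[
\p+E_{12}+E_{23}+\lambda E_{31}+u(E_{21}+E_{32}).
\]
Its first resolvent is $R=R_1^{\rm can}=\lambda E_{31}+S+T\lambda^{-1}+O(\lambda^{-2})$, where
\[
S=E_{12}+E_{23}+\frac u3(E_{21}+E_{32}),\qquad T_{13}=-\frac23u,\qquad T_{23}=-T_{12}=\frac13u_x .
\]
For $N=2$ we get $\Omega_{1,0;1,0}=\Res_\lambda(R|E_{31})=-\frac23u$. For $N=3$ the two cyclic orders combine into
\[
W_3(R,R,R)=-\frac{\big([R(\lambda_1),R(\lambda_2)]\,\big|\,R(\lambda_3)\big)}{(\lambda_1-\lambda_2)(\lambda_2-\lambda_3)(\lambda_3-\lambda_1)}.
\]
Taking $\Res_{\lambda_3}$ leaves $([R(\lambda_1),R(\lambda_2)]|E_{31})/(\lambda_1-\lambda_2)$. The other two residues give
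\[
\Omega_{1,0;1,0;1,0}=-\Res_\lambda([R,R_+]|E_{31})=-[T,S]_{13}=\frac23u_x .
\]
This equals $\p_{t_1}\Omega_{1,0;1,0}$, since $\p_{t_1}u=-u_x$.

\begin{thebibliography}{99}
\footnotesize

\bibitem{BBE}
Berg\`ere M., Borot G., Eynard B., Rational differential systems, loop equations, and application to the $q$th reductions of KP, \textit{Ann. Henri Poincar\'e} \textbf{16} (2015), 2713--2782, arXiv:1312.4237.

\bibitem{BE}
Berg\`ere M., Eynard B., Determinantal formulae and loop equations, arXiv:0901.3273.

\bibitem{BDY16}
Bertola M., Dubrovin B., Yang D., Correlation functions of the KdV hierarchy and applications to intersection numbers over $\overline{\mathcal M}_{g,n}$, \textit{Phys.~D} \textbf{327} (2016), 30--57, arXiv:1504.06452.

\bibitem{BDY21}
Bertola M., Dubrovin B., Yang D., Simple Lie algebras, Drinfeld--Sokolov hierarchies, and multi-point correlation functions, \textit{Mosc. Math.~J.} \textbf{21} (2021), 233--270, arXiv:1610.07534.

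\bibitem{DG}
Dolan L., Goddard P., Current algebra on the torus, \textit{Comm. Math. Phys.} \textbf{285} (2009), 219--264, arXiv:0710.3743.

\bibitem{DS}
Drinfel'd V.G., Sokolov V.V., Lie algebras and equations of Korteweg--de Vries type, \textit{J.~Soviet Math.} \textbf{30} (1985), 1975--2036.

\bibitem{DVY}
Dubrovin B., Valeri D., Yang D., Affine Kac--Moody algebras and tau-functions for the Drinfeld--Sokolov hierarchies: the matrix-resolvent method, \textit{SIGMA} \textbf{18} (2022), 077, arXiv:2110.06655.

\bibitem{DYZ}
Dubrovin B., Yang D., Zagier D., On tau-functions for the KdV hierarchy, \textit{Selecta Math.~(N.S.)} \textbf{27} (2021), 12, arXiv:1812.08488.

\bibitem{FZ}
Frenkel I.B., Zhu Y., Vertex operator algebras associated to representations of affine and Virasoro algebras, \textit{Duke Math.~J.} \textbf{66} (1992), 123--168.

\bibitem{Kac78}
Kac V.G., Infinite-dimensional algebras, Dedekind's $\eta$-function, classical M\"obius function and the very strange formula, \textit{Adv. Math.} \textbf{30} (1978), 85--136.

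\bibitem{Kac}
Kac V.G., Infinite-dimensional Lie algebras, 3rd ed., Cambridge University Press, Cambridge, 1990.

\bibitem{YZZ}
Yang D., Zhao J., Zhou J., On determinantal formulas for hermitian random matrices, arXiv:2606.11958.

\bibitem{Zhou}
Zhou J., On absolute $N$-point function associated with Gelfand--Dickey polynomials, unpublished, 2015 (as cited in~\cite{DVY}).

\end{thebibliography}

\end{document}
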